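\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\re}{Re}

\title{Complex zeros and infinite divisibility of stationary distributions of some generalized Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c>1$ and let $\{(N_t,Y_t)\}$ be a compound Poisson process whose jumps equal $(1,0)$, $(0,1)$ and $(1,1)$ with probabilities $p,q,r<1$. The law $\mu$ of $\int_0^{\infty-}c^{-N_{t-}}\,dY_t$ is stationary for a generalized Ornstein--Uhlenbeck process. Lindner and Sato proved that $\mu$ is infinitely divisible exactly when $p=0$ or $r\le pq$, and that its symmetrization is infinitely divisible exactly when $r\le pq$ or $p\le qr$. A short proof of their theorem is given. All of its negative assertions come from a single zero of the moment generating function, at $\log(p/r)+i\pi$. Neither the L\'evy--Khintchine formula nor the arithmetic nature of $c$ enters.
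\end{abstract}

\section{Introduction}

Given a bivariate L\'evy process $\{(\xi_t,\eta_t),t\ge0\}$ and an independent random variable $V_0$, one calls
\[
V_t=e^{-\xi_t}\Bigl(V_0+\int_0^t e^{\xi_{u-}}\,d\eta_u\Bigr),\qquad t\ge0,
\]
a generalized Ornstein--Uhlenbeck process (see Carmona, Petit and Yor \cite{CPY}). Lindner and Maller \cite{LM} identified its nondegenerate stationary distributions as the laws of integrals $\int_0^{\infty-}e^{-\xi_{t-}}\,dL_t$, where $\{(\xi_t,L_t)\}$ is a L\'evy process determined by $\{(\xi_t,\eta_t)\}$. Such a law is infinitely divisible if $\xi_t=t$, but need not be so for random $\xi$.

Lindner and Sato \cite{LS09} decided the question for
\begin{equation}\label{eq-mu}
\mu=\mathcal L\Bigl(\int_0^{\infty-}c^{-N_{t-}}\,dY_t\Bigr),
\end{equation}
where $c>1$ and $\{(N_t,Y_t)\}$ is a L\'evy process whose two components are Poisson processes, possibly dependent. Let $p,q,r$ be the probabilities of the jumps $(1,0)$, $(0,1)$, $(1,1)$. Then $\mu$ is the law of a series $\sum_{n\ge0}c^{-n}U_n$, where the $U_n$ are independent and have a common law $\rho$ with generating function $(p+rx)/(1-qx)$. Theorem~2.2 of \cite{LS09} determines when each of $\mu$, $\rho$ and their symmetrizations is infinitely divisible. The hard part is to show that $\mu$ and its symmetrization fail to be infinitely divisible. It is not enough to know this for $\rho$, since a series of this form can be infinitely divisible although its terms are not (Niedbalska-Rajba \cite{Ni}).

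The proof in \cite{LS09} treats $p>r$, $p=r$ and $p<r$ separately. For $p>r$ it represents $\mu$ by a signed L\'evy measure with atoms at the points $mc^{-n}$. These points can coincide when a power of $c$ is rational, and a divisibility argument is needed to show that some negative mass survives. The case $p<r$ uses Bernstein's theorem, and the symmetrization uses an expansion in powers of $\cos z$ and Stirling's formula. In a sequel \cite{LS11}, Lindner and Sato embedded $\mu$ in a larger family and shortened the arguments for $p<r$ and for the symmetrization. This is the simplest earlier treatment known to us. It still rests on computing the signed L\'evy measure, by different formulas for $p>r$ and $p<r$. In return it also decides quasi-infinite divisibility (see \cite{LPS} for that notion), which we do not consider.

In Section~\ref{sec2} we prove Theorem~2.2 of \cite{LS09} in full, with no signed measures. The point is that negative mass may be cancelled by the later terms of the series, whereas a zero of the moment generating function cannot be. For $p,r>0$, the moment generating function of $\mu$ converges when $\re s<\log(1/q)$ and has the factor $p+re^s$, which vanishes at
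\[
s_0=\log(p/r)+i\pi .
\]
The condition $r>pq$ says that $s_0$ lies in this half-plane. The conditions $r>pq$ and $p>qr$ together say that $s_0$ lies in the strip $|\re s|<\log(1/q)$, where the moment generating function of the symmetrization converges. An infinitely divisible law can have no such zero.

This last fact is classical; see Lukacs and Sz\'asz \cite[Theorem~4]{LSz} and Lukacs \cite[Section~8.4]{Lu}. We include its short proof. A version of it was recently applied to zeta distributions by L\'opez-Alfonso \cite[Section~3]{Lo}. In \cite{LS09} a zero is used only for $p=r$, when it is a real zero of the characteristic function. The series representation of $\mu$ and the logarithmic expansion \eqref{eq-cp} are taken from \cite{LS09} and rederived below. The exchange of $p$ and $r$ that we use for the symmetrization is not new either: it underlies an example of Gnedenko and Kolmogorov \cite[pp.~81--82]{GK} and the treatment of $p<r$ in \cite{LS11}. Our contribution is the observation that the one zero $s_0$ settles all of the negative cases.

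We write $\mathcal L(X)$ for the law of $X$, $\delta_x$ for the unit mass at $x$, and $\widehat\sigma$ for the characteristic function of a distribution $\sigma$ on $\mathbb R$. The symmetrization $\sigma^{\sym}$ is the law of the difference of two independent variables with law $\sigma$; its characteristic function is $|\widehat\sigma|^2$. From the general theory we need only that compound Poisson laws are infinitely divisible, and that infinite divisibility is preserved by affine maps, convolution and weak limits (Sato \cite[Section~7]{Sa}).

\section{Necessary and sufficient conditions for infinite divisibility}\label{sec2}

A bivariate L\'evy process $\{(N_t,Y_t)\}$ with Poisson components is a compound Poisson process with jumps in $\{(1,0),(0,1),(1,1)\}$. Let $p,q,r$ be the probabilities of these three jumps, so that $p+q+r=1$. As in \cite{LS09}, we assume that $p,q,r<1$; this only excludes a vanishing component and the case $N=Y$. Fix $c>1$, define $\mu$ by \eqref{eq-mu}, and put
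\begin{equation}\label{eq-rho}
\rho=\sum_{j=0}^\infty q^j(p\,\delta_j+r\,\delta_{j+1}),\qquad \kappa=\log(1/q)\in(0,\infty].
\end{equation}
For $q=0$ this means $\rho=p\delta_0+r\delta_1$ and $\kappa=\infty$. The laws $\mu$ and $\rho$ are the $\mu_{c,q,r}$ and $\rho_{q,r}$ of \cite{LS09}.

For a distribution $\sigma$ on $\mathbb R$ let
\[
M_\sigma(s)=\int_{\mathbb R}e^{sx}\,\sigma(dx).
\]
For real $s$ this is a number in $(0,\infty]$. For complex $s$ we say that $M_\sigma(s)$ \emph{converges} if $M_\sigma(\re s)<\infty$. The identity $M_{\sigma*\tau}(s)=M_\sigma(s)M_\tau(s)$ holds for all real $s$ by Tonelli's theorem, and by Fubini's theorem for all complex $s$ at which both factors converge.

\begin{proposition}\label{prop}
We have $\mu=\mathcal L(\sum_{n\ge0}c^{-n}U_n)$, where $U_0,U_1,\ldots$ are independent with law $\rho$. For $\re s<\kappa$, both $M_\rho(s)$ and $M_\mu(s)$ converge, and
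\begin{equation}\label{eq-M}
M_\rho(s)=\frac{p+re^s}{1-qe^s},\qquad M_\mu(s)=M_\rho(s)\,M_\mu(s/c).
\end{equation}
\end{proposition}

\begin{proof}
Let $T_0=0$, let $T_1<T_2<\cdots$ be the jump times of $N$, and set $U_n=Y_{T_{n+1}}-Y_{T_n}$. Since $N_{t-}=n$ on $(T_n,T_{n+1}]$, the integral in \eqref{eq-mu} equals $X=\sum_{n\ge0}c^{-n}U_n$. The jumps in $(T_n,T_{n+1}]$ form a run of $j\ge0$ jumps $(0,1)$, ended by one jump $(1,0)$ or $(1,1)$. As successive jumps are independent and identically distributed, the $U_n$ are independent with law \eqref{eq-rho}. Summing a geometric series gives the assertions on $M_\rho$.

For $a\le0$ we have $M_\mu(a)\le1$. For $0<a<\kappa$, monotone convergence and Jensen's inequality for the concave functions $x\mapsto x^{c^{-n}}$ give
\begin{equation}\label{eq-Jensen}
M_\mu(a)=\prod_{n=0}^\infty E\bigl[(e^{aU_n})^{c^{-n}}\bigr]
\le\prod_{n=0}^\infty M_\rho(a)^{c^{-n}}=M_\rho(a)^{c/(c-1)}<\infty .
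\end{equation}
Finally, $X=U_0+X'/c$, where $X'$ has law $\mu$ and is independent of $U_0$. This gives the second identity in \eqref{eq-M}.
\end{proof}

We state the theorem of Lindner and Sato as two chains of equivalences.

\begin{theorem}\label{thm}
Let $c>1$ and let $p,q,r\in[0,1)$ with $p+q+r=1$.
\begin{enumerate}
\item[\textup{(a)}] These three statements are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\mu$ is infinitely divisible;
\item[\textup{(ii)}] $\rho$ is infinitely divisible;
\item[\textup{(iii)}] $r\le pq$ or $p=0$.
\end{enumerate}
\item[\textup{(b)}] So are these three:
\begin{enumerate}
\item[\textup{(i)}] $\mu^{\sym}$ is infinitely divisible;
\item[\textup{(ii)}] $\rho^{\sym}$ is infinitely divisible;
\item[\textup{(iii)}] $r\le pq$ or $p\le qr$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This contains all four parts of \cite[Theorem~2.2]{LS09}. If $p=0$, then $\mu$ and $\rho$ are infinitely divisible. If $p,q>0$, the criterion for both is $r\le pq$. If $p,q>0$ and $r>pq$, the criterion for both symmetrizations is $p\le qr$. If $q=0$, then $p=1-r>0$ and $r=1-p>0$, so both conditions (iii) fail and none of the four laws is infinitely divisible.

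The negative assertions will follow from the classical fact quoted in the Introduction.

\begin{lemma}\label{lem}
Let $\sigma$ be infinitely divisible, and suppose that $M_\sigma$ is finite on an open interval $I$. Then $M_\sigma$ has no zero in the strip $\re s\in I$.
\end{lemma}

\begin{proof}
For $n\ge1$, write $\sigma$ as the $n$-fold convolution of a distribution $\sigma_n$. Then $M_\sigma=(M_{\sigma_n})^n$ on $\mathbb R$, so $M_{\sigma_n}$ is also finite on $I$. Hence both functions are holomorphic in the strip, and $M_\sigma=(M_{\sigma_n})^n$ there. A zero of $M_\sigma$ would thus have order at least $n$ for every $n$. Then $M_\sigma$ would vanish throughout the strip, although it is positive on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We treat (a) and (b) together.

\smallskip
(i)$\Rightarrow$(iii). Suppose that (a)(iii) fails, so that $p>0$ and $r>pq$. Then $s_0=\log(p/r)+i\pi$ satisfies
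\[
p+re^{s_0}=0\qquad\text{and}\qquad \re s_0<\kappa .
\]
Hence $M_\mu(s_0)=0$ by Proposition~\ref{prop}. By Lemma~\ref{lem} with $I=(-\infty,\kappa)$, the law $\mu$ is not infinitely divisible.

Suppose that (b)(iii) fails. Then the above applies, and in addition $p>qr$, that is, $\re s_0>-\kappa$. The function $M_{\mu^{\sym}}(s)=M_\mu(s)M_\mu(-s)$ converges for $|\re s|<\kappa$ and vanishes at $s_0$. By Lemma~\ref{lem} with $I=(-\kappa,\kappa)$, the law $\mu^{\sym}$ is not infinitely divisible.

\smallskip
(iii)$\Rightarrow$(ii). Let $r\le pq$. Then $p>0$, because $p+r>0$, and $r/p\le q<1$. From \eqref{eq-M}, the relation $p+r=1-q$ and the logarithmic series we get
\begin{equation}\label{eq-cp}
\widehat\rho(z)=\frac{1+(r/p)e^{iz}}{1+r/p}\cdot\frac{1-q}{1-qe^{iz}}
=\exp\Biggl[\sum_{k=1}^\infty\frac{q^k-(-r/p)^k}{k}\,(e^{ikz}-1)\Biggr].
\end{equation}
The coefficients are nonnegative and summable. Thus $\rho$ is compound Poisson, and $\rho$ and $\rho^{\sym}$ are infinitely divisible.

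Now let $p\le qr$, and let $\rho'$ be the law \eqref{eq-rho} with $p$ and $r$ exchanged. We have just seen that $\rho'$ is infinitely divisible. Since $|p+re^{iz}|=|r+pe^{iz}|$, we have $\rho^{\sym}=(\rho')^{\sym}$, so $\rho^{\sym}$ is infinitely divisible. In the particular case $p=0$ we have $\rho=\rho'*\delta_1$, so $\rho$ itself is infinitely divisible.

\smallskip
(ii)$\Rightarrow$(i). By Proposition~\ref{prop},
\[
\widehat\mu(z)=\prod_{n=0}^\infty\widehat\rho(c^{-n}z),\qquad
|\widehat\mu(z)|^2=\prod_{n=0}^\infty|\widehat\rho(c^{-n}z)|^2 .
\]
Thus $\mu$ is a weak limit of convolutions of rescaled copies of $\rho$, and the same holds for $\mu^{\sym}$ and $\rho^{\sym}$. These operations preserve infinite divisibility.
\end{proof}

\begin{example}
(a) The proof shows why the criteria do not involve $c$. Take any weights with $w_0=1$, $0\le w_n\le1$ and $W=\sum_n w_n<\infty$, and replace $\mu$ by the law of $\sum_n w_nU_n$. Then \eqref{eq-Jensen} holds with exponent $W$, and $M_\rho$ is still a factor of the moment generating function. Hence Theorem~\ref{thm} holds for this law too, with the same proof.

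(b) Let $p=r$, so that $s_0=i\pi$. Then $\rho$ is the convolution of $(\delta_0+\delta_1)/2$ with a geometric law. For $c=2$ it follows that $\mu$ has the uniform law on $[0,2]$ as a convolution factor, and so is absolutely continuous. Thus Theorem~3.1 of \cite{LS09}, which asserts singularity whenever $q>0$ and $c$ is a Pisot--Vijayaraghavan number, needs a restriction when $p=r$; its proof uses $2pr<p^2+r^2$. This has no bearing on Theorem~\ref{thm}.
\end{example}

\end{document}
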